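\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dftemp}[thm]{Definition}
\newtheorem{rmktemp}[thm]{Remark}
\newenvironment{df}{\begin{dftemp}\normalfont}{\end{dftemp}}
\newenvironment{rmk}{\begin{rmktemp}\normalfont}{\end{rmktemp}}
\newenvironment{ls}{\begin{itemize}}{\end{itemize}}
\newenvironment{pf}{\smallskip\noindent\emph{Proof}\quad}%
{\hfill$\square$\par\smallskip}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathfrak C}
\newcommand{\F}{\mathbb F}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\sat}{\mathrm{2SAT}}
\newcommand{\tg}{\mathrm{tag}}
\newcommand{\res}{{\restriction}}
\newcommand{\eps}{\varepsilon}

\title{On Compactness for Constraint Satisfaction\\ Without Choice}
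\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite structure $\D$, let $K_\D$ assert that a structure maps
homomorphically to $\D$ whenever all its finite substructures do.  We
compare these assertions in set theory without the axiom of choice.
We show that compactness for linear equations over all finite prime
fields does not imply compactness for 2SAT.  This settles the case
left open by Li, Shah, Snodgrass, Thornton, and Zhou and completes the
classification for two-element structures.  We then classify the
principles $K_\D$ for all finite $\D$, relative to the ordering
principle and the Hahn--Banach theorem.  Over that base, the strength
of $K_\D$ is measured exactly by the set of primes $p$ such that $\D$
can simulate linear equations modulo $p$.  In particular, $K_\D$ is
provable there if and only if $\D$ has bounded width.  The
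independence proofs use weights resembling the allocation of responsibility that Blass,
Gurevich, and Shelah used for bipartite matching, with the difference
that responsibilities may be negative.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem is specified by a finite relational
structure $\D$, its \emph{template}.  An instance is a structure for
the same vocabulary, and a solution is a homomorphism from the
instance to $\D$.  Instances may be infinite.  The \emph{compactness
principle} $K_\D$ says that an instance has a solution provided each
of its finite substructures has one.

All these principles follow from the ultrafilter lemma, but in ZF
they differ in strength.  L\"auchli \cite{lauchli} showed that
compactness for 3-coloring is equivalent to the ultrafilter lemma,
whereas compactness for 2-coloring amounts to choice from pairs.
Rorabaugh, Tardif, and Wehlau \cite{rtw} studied general templates.
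K\'atay, T\'oth, and Vidny\'anszky \cite{ktv} proved that $K_\D$ has
the full strength of the ultrafilter lemma exactly when $\D$ lies on
the hard side of the algebraic dichotomy for constraint satisfaction.
At the other extreme, Li, Shah, Snodgrass, Thornton, and Zhou
\cite{lsstz} proved that $K_\D$ is a theorem of ZF exactly when $\D$
has width one, a result also announced by Tardif.

Less is known between the extremes.  It is shown in \cite{lsstz} that
two-element templates yield five principles, and all implications
among them are determined with one exception: Does compactness for
linear equations modulo 2 imply compactness for 2SAT?  We prove that
it does not.  The implication fails even if we assume compactness for
linear equations modulo every prime and assume that every set can be
linearly ordered (Theorem~\ref{first}).

We then consider templates of arbitrary size.  Here we add to ZF the
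ordering principle and the Hahn--Banach theorem, two standard
consequences of the ultrafilter lemma.  Over this base we determine
all the implications (Theorem~\ref{class}).  The only invariant is the
set of primes for which the template can simulate linear equations.
The provable principles turn out to be those whose finite decision
problems are definable in fixpoint logic with counting.  As a
by-product, we find exactly which $K_\D$ imply compactness for linear
equations modulo $p$ in ZF alone.

Our method resembles the choiceless matching algorithm of Blass,
Gurevich, and Shelah \cite{bgs}.  They replace an unordered graph by
a canonically ordered substitute and solve the problem there.  No
particular map from the graph to the substitute is available, so they
bring the answer back by dividing responsibility among many edges at
once.  We do likewise with an infinite system of equations in a model
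without choice.  The substitute is a well-ordered system in the ground
model.  Each original variable has many copies in it, and these share
the responsibility for its value.

Ordinary fractional shares are too good for our first purpose, because
they can be rounded so as to satisfy 2SAT instances as well.  Linear
equations, however, are preserved even when some shares are negative.
The main combinatorial step, Lemma~\ref{fill}, constructs consistent
integer shares in a situation where consistent nonnegative ones cannot
exist.

Section~\ref{models} describes the models and the transfer of
solutions.  Sections~\ref{clauses} and~\ref{primes} apply it to two
particular structures.  Section~\ref{general} supplies the positive
implications and the classification.

\section{Background}

Templates are nonempty and have finite vocabularies.  The template
$\sat$ has universe $\{0,1\}$ and the four relations defined by
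clauses with two literals.  For a prime $p$, the template
$\mathcal F_p$ has universe $\F_p$ and the relations $x+y=z$ and
$x=1$.

We write $\Lin_p$ for the assertion that every finitely solvable
system of linear equations over $\F_p$ is solvable.  It is equivalent
in ZF to $K_{\mathcal F_p}$.  For the less obvious direction, take the
affine forms in the given variables as the elements of an instance.
Impose their addition table, the constraint $x=1$ on the constant form
1, and the constraint $\ell+\ell=\ell$ for each given equation
$\ell=0$.

The \emph{ordering principle} OP says that every set can be linearly
ordered; it implies choice from nonempty finite sets.  We write HB for
the Hahn--Banach theorem.  By a theorem of Luxemburg \cite{lux}, HB is
equivalent in ZF to the existence of a finitely additive probability
measure on every nontrivial Boolean algebra, and we use it only in
that form.

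A \emph{polymorphism} of $\D$ is a homomorphism $\D^n\to\D$.  It is
\emph{cyclic} if $n\geq2$ and it is invariant under cyclic shifts of
its arguments.  The universe of $\D$, with all polymorphisms as
operations, is the \emph{polymorphism algebra}.  We say that $\D$
\emph{constructs} $\E$ if $\E$ is homomorphically equivalent to a
structure, on a finite power of the universe of $\D$, whose relations
have primitive positive definitions in $\D$.  This is the
pp-constructibility of \cite{bop}.  The following facts are known.

\begin{prop}\label{known}
\mbox{}
\begin{enumerate}
\item If $\D$ constructs $\E$, then ZF proves $K_\D\to K_\E$
\cite{ktv}.
\item Construction is transitive and preserves the existence of a
cyclic polymorphism of any given arity.  Every template constructs,
and is constructed by, one whose relations include all singletons
\cite{bop}.
\item Let $Q$ be a quotient of a subalgebra of the polymorphism
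algebra of $\D$.  Then $\D$ constructs every template on $Q$ whose
relations are subuniverses of powers of $Q$ \cite{bop}.
\item Either $\D$ constructs every template, or $\D$ has cyclic
polymorphisms of all prime arities greater than its cardinality
\cite{cyclic,bop}.
\end{enumerate}
\end{prop}

In the second case of (4) we call $\D$ a \emph{Taylor} template.  Put
$$
\Pi(\D)=\{p:\D\text{ constructs }\mathcal F_p\}.
$$
A polymorphism of $\mathcal F_p$ is a linear form whose coefficients
add up to 1, so none of arity $p$ is cyclic.  Thus $\Pi(\D)$ is finite
for Taylor templates and contains all primes for the others.  It is
empty exactly when $\D$ has bounded width \cite{width,bop}.  By
\cite{abd}, this is also exactly when the solvability of finite
instances is definable in fixpoint logic with counting.

According to \cite{lsstz}, the principle for any two-element template
is equivalent in ZF to one of the five displayed below.  Here UL is
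the ultrafilter lemma, $\mathrm{AC}_2$ is choice from pairs, and the
arrows are implications provable in ZF.
\begin{equation}\label{diagram}
\begin{array}{ccccccc}
&&K_\sat&&&&\\
&\nearrow&&\searrow&&&\\
\mathrm{UL}&&&&\mathrm{AC}_2&\longrightarrow&\text{true}\\
&\searrow&&\nearrow&&&\\
&&\Lin_2&&&&
\end{array}
\end{equation}

For forcing and ordinal definability we refer to \cite{jech}.  We also
need the theorem of Halpern and L\'evy \cite{hl}: If $C$ is the set of
terms of an $\omega$-sequence of reals that is Cohen generic over $L$,
then $L(C)$ satisfies the ultrafilter lemma.  All our unprovability
statements presuppose the consistency of ZF.

\section{Allocating Responsibility}\label{models}

\subsection{The Models}

Our models consist of Cohen reals carrying a homogeneous structure.
Mathias \cite{mathias} used such a model, with a partial ordering, to
separate OP from the order extension principle.  The lemmas of this
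subsection are versions of the standard ones for models of this kind.

We work over $L$.  Let $\K$ be a class of finite relational
structures, closed under isomorphism and substructures and having
countably many isomorphism types.  Embeddings preserve relations and
their negations.  Two points outside a set $E$ have the \emph{same
type over} $E$ if fixing $E$ and sending one point to the other gives
an embedding.

\begin{df}
A \emph{rich} structure for $\K$ is a countably infinite structure $I$
whose finite substructures are in $\K$, equipped with a function
$\tg:I\to2^{<\omega}$ such that the following holds.  If
$F\subseteq E\in\K$, then every embedding $F\to I$ extends to an
embedding $E\to I$ whose values on $E-F$ have arbitrarily prescribed
tags.
\end{df}

The tags are not part of the vocabulary.  A back-and-forth argument
shows that each isomorphism between finite substructures of $I$
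extends to an automorphism.  By prescribing unused tags, we can make
the new values of an extension avoid any given finite set.

Let $I\in L$ be rich.  Force with finite partial functions from
$I\times\omega$ to 2, obtaining an extension $L[G]$ with Cohen reals
$c_i$ for $i\in I$.  Let $C$ be the set of these reals, and let $\C$
be the structure on $C$ that makes $i\mapsto c_i$ an isomorphism.
Automorphisms of $I$ act on the forcing and fix the canonical name of
$\C$.

A finite $E\subseteq C$ \emph{supports} a set if that set is definable
in $L[G]$ from ordinals, $\C$, and members of $E$.  The hereditarily
supported sets form an inner model $N(I)$ of ZF containing $\C$.  For
an ordinal $\tau$ and a finite sequence $\vec e$ from $C$, let
$\tau(\vec e)$ be the $\tau^{\text{th}}$ set in the standard
well-ordering of the sets ordinal definable from $\C$ and $\vec e$.

\begin{la}\label{cont}
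\mbox{}
\begin{enumerate}
\item (Density) If $F\subseteq E\in\K$, then every embedding
$F\to\C$ extends to $E$ with arbitrarily prescribed finite initial
segments for the new values.
\item (Continuity) Let $\vec e$ list a finite $E\subseteq C$, let
$z\in L$, and suppose $\psi(\vec e,\C,z)$ holds in $L[G]$.  There is
an $n$ such that, for every embedding $j:E\to I$, the condition
``$\dot c_{j(e)}$ extends $e\res n$ for all $e\in E$'' forces
$\psi(\dot c_{j(\vec e)},\dot\C,z)$.  In particular,
$\psi(h(\vec e),\C,z)$ holds for every embedding $h:E\to\C$ that
preserves the first $n$ digits.
\end{enumerate}
\end{la}

\begin{pf}
Part (1) follows from genericity, since the new indices can be chosen
outside those mentioned in any given condition.

For (2), write $\vec e=c_{\vec\imath}$, let $r\in G$ force the
statement, and let $r_0$ be the part of $r$ that concerns
$\vec\imath$.  Suppose an extension $r'$ of $r_0$ forced the negation.
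Some automorphism fixes $\vec\imath$ and moves the other indices in
$r$ away from those in $r'$.  The image of $r$ is compatible with $r'$
and still forces the statement, which is impossible.  So $r_0$ forces
the statement.  Take $n$ beyond all digits mentioned in $r_0$, and
apply an automorphism sending $\vec\imath$ to $j(\vec e)$.
\end{pf}

\begin{df}
Let $a\neq b$ have the same type over a finite set $E$.  They are
\emph{twins} over $E$ if, for every $H\in\K$ that extends
$E\cup\{a\}$ and omits $b$, some structure in $\K$ on $H\cup\{b\}$
extends both $H$ and $E\cup\{a,b\}$ and gives $a$ and $b$ the same
type over $H-\{a\}$.  We say that $I$ has \emph{enough twins} if any
two points of the same type over a finite set have a common twin over
that set.
\end{df}

\begin{la}\label{support}
If $I$ has enough twins, then every member of $N(I)$ has a least
support, OP holds in $N(I)$, and $N(I)$ has a nonprincipal ultrafilter
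on $\omega$.
\end{la}

\begin{pf}
For least supports it suffices to show that, if $E\cup\{a\}$ and $F$
both support $x$ and $a\notin E\cup F$, then $E$ supports $x$.  Write
$x=\tau(\vec e,a)=\sigma(\vec f)$, where $\vec e$ and $\vec f$ list
$E$ and $F$.  Apply continuity to the second equality, on
$H=E\cup F\cup\{a\}$, to obtain $n$.  Call $b\in C-E$ \emph{similar}
if it has the type of $a$ over $E$ and $b\res n=a\res n$.

Suppose $b$ and $b'$ are similar and are twins over $E$.  By the
definition of twins and by density, there are two embeddings
$H\to\C$ that fix $E$, preserve the first $n$ digits, agree on $F$,
and send $a$ to $b$ and to $b'$ respectively.  Continuity then gives
$\tau(\vec e,b)=\tau(\vec e,b')$.  Any similar $b\neq a$ has a twin in
common with $a$, and by density this twin can be taken to be similar.
So $\tau(\vec e,b)=x$ for all similar $b$.  Since similarity is
definable from $\C$, $\vec e$, and ordinals, $E$ supports $x$.

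Let $\vec e_x$ list the least support $E_x$ of $x$ in lexicographic
order, and let $\tau_x$ be least with $x=\tau_x(\vec e_x)$.  The map
$x\mapsto(\tau_x,\vec e_x)$ is one-to-one and definable from $\C$.
Ordering its values lexicographically proves OP.

Finally, continuity shows that a subset of $\omega$ supported by $E$
can be recovered from the reals in $E$ and the forcing relation.  It
therefore lies in $L(C)$.  As $L(C)\subseteq N(I)$, these two models
have the same subsets of $\omega$, and the Halpern--L\'evy theorem
supplies the ultrafilter.
\end{pf}

We retain the notations $E_x$, $\vec e_x$, and $\tau_x$.

\subsection{A Well-Ordered Substitute}

A \emph{weighting} on a finite set $E$ assigns weights to the maps
$E\to I$, only finitely many weights being nonzero.  Its
\emph{restriction} $\mu|F$ to $F\subseteq E$ gives each map $F\to I$
the total weight of its extensions.  For finite $E\subseteq C$, an
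\emph{$n$-copy} of $E$ is an embedding $j:E\to I$ with
$\tg(j(e))=e\res n$ for all $e\in E$.

\begin{df}
An \emph{allocation} is a family of weightings $\mu^n_E$, for
$n\in\omega$ and finite $E\subseteq C$, such that $\mu^n_E$ is
concentrated on $n$-copies of $E$ and the family is ordinal definable
from $\C$.
\begin{ls}
\item It is \emph{exact} over a ring if its weights lie in that ring,
$\mu^n_\varnothing$ gives the empty map weight 1, and
$\mu^n_E|F=\mu^n_F$ whenever $F\subseteq E$.
\item It is \emph{asymptotic} if its weights are nonnegative
rationals, each $\mu^n_E$ has total weight 1 once $n$ is large enough
for $E$, and $\|\mu^n_E|F-\mu^n_F\|_1\to0$ as $n\to\infty$ whenever
$F\subseteq E$.
\end{ls}
\end{df}

The weight of a copy is its share of the responsibility for $E$.

\begin{thm}\label{transfer}
Let $I$ be rich with enough twins.  If there is an exact allocation
over $\F_q$, where $q$ is prime, then $N(I)$ satisfies $\Lin_q$.  If
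there is an asymptotic allocation, then $N(I)$ satisfies HB.
\end{thm}

\begin{pf}
Let $\Lambda$ be $\F_q$ in the first case and $[0,1]$ in the second.
By an equation we mean a finite expression
$\sum_k\lambda_kx_k=\lambda$ with integer coefficients.  We show that,
in $N(I)$, any system finitely solvable in $\Lambda$ is solvable in
$\Lambda$.  This suffices in the second case too, since the equations
defining a probability measure on a nontrivial Boolean algebra are
finitely solvable.

Fix an ordinal $\alpha$.  Let $\Sigma$ be the disjoint union of all
finitely solvable systems in $N(I)$ of rank below $\alpha$, each
variable being paired with the system it comes from.  It is enough to
solve $\Sigma$.  This system is definable from $\C$ and $\alpha$, and
its definition guarantees that it is finitely solvable.  Let $\theta$
exceed $\tau_x$ for all its variables $x$.

We define a substitute $\Sigma^0$ in $L$.  It has a variable
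$y_{\tau,\vec\imath}$ for each $\tau<\theta$ and each finite sequence
$\vec\imath$ from $I$.  For finite $W\subseteq I$, let $r_W$ be the
condition that $\dot c_i$ extends $\tg(i)$ for all $i\in W$.  Put the
equation
$$
\sum_k\lambda_k\,y_{\tau_k,\vec\imath_k}=\lambda
$$
into $\Sigma^0$ if some $r_W$ forces that
$\sum_k\lambda_k\,\tau_k(\dot c_{\vec\imath_k})=\lambda$ is an
equation of $\Sigma$.

For any finitely many equations of $\Sigma^0$, a single $r_W$ serves
for all, and it forces them to have a common solution.  This
conclusion is absolute; in the case of $[0,1]$, note that a solvable
finite system has a rational solution.  So $\Sigma^0$ is finitely
solvable.  By compactness in $L$, it has a solution there, whose
values we denote by $y(\tau,\vec\imath)$.

For each variable $x$ of $\Sigma$, set
$$
f_n(x)=\sum_j\mu^n_{E_x}(j)\,y(\tau_x,j(\vec e_x)).
$$
Consider an equation $\sum_k\lambda_kx_k=\lambda$ of $\Sigma$, and let
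$E=\bigcup_kE_{x_k}$.  Apply continuity to the statement that this
equation belongs to $\Sigma$.  For all large $n$ and every $n$-copy
$j$ of $E$, the condition $r_{j(E)}$ forces the corresponding
statement, and therefore
$$
\sum_k\lambda_k\,y(\tau_{x_k},j(\vec e_{x_k}))=\lambda .
$$
Multiply by $\mu^n_E(j)$ and sum over $j$.  The $k^{\text{th}}$ term
depends only on the restriction of $j$ to $E_{x_k}$.  So in the exact
case $\sum_k\lambda_kf_n(x_k)=\lambda$ for all large $n$.  In the
asymptotic case this sum tends to $\lambda$, and each $f_n(x_k)$ is
eventually in $[0,1]$.

Each sequence $(f_n(x))_{n\in\omega}$ lies in $N(I)$.  Let $f(x)$ be
its limit along the ultrafilter from Lemma~\ref{support}.  Then $f$
solves $\Sigma$.  It is definable from $\C$, the ultrafilter, and
ordinals, so it belongs to $N(I)$.
\end{pf}

\section{Clauses With Two Literals}\label{clauses}

\subsection{Clause Structures}

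The \emph{literals} of a set $E$ are the expressions $x$ and $\neg x$
for $x\in E$, with $\neg\neg x=x$.  Maps between sets act on literals
by preserving signs.

\begin{df}
A \emph{clause structure} is a set with a strict partial ordering of
its literals, such that negation reverses the ordering and no literal
is comparable with its own negation.  Two points are \emph{unrelated}
if no literal of one is comparable with a literal of the other.
\end{df}

We code the ordering by four binary relations on points.  For any
literals $\ell$ and $m$, at most one of
\begin{equation}\label{four}
\ell<m,\qquad \ell<\neg m,\qquad m<\ell,\qquad\neg m<\ell
\end{equation}
can hold, because any two would make some literal comparable with
itself or with its negation.

Reading $\ell<m$ as the clause ``$\ell$ implies $m$'' turns a clause
structure into an instance of 2SAT.  Finite instances of this sort are
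solvable: make a maximal literal true, remove its point, and continue.

Points can be added to a finite clause structure $W$ as follows.  Let
$P$ be a downward closed set of literals and $Q$ an upward closed one.
Call $(P,Q)$ a \emph{cut} if every member of $P$ is strictly below
every member of $Q$ and neither set contains a literal together with
its negation.  Insert a new literal $w$, of either sign, with exactly
$P$ below it and $Q$ above it, and insert $\neg w$ dually.  The last
requirement on a cut says that no old literal lies between $w$ and
$\neg w$, in either direction.  So the result is again a clause
structure.  We use two special cases repeatedly.
\begin{ls}
\item \emph{Duplication.}  The literals below and above an existing
literal form a cut.  Thus any point can be given an unrelated
duplicate, of the same type over all the other points.
\item \emph{Free addition.}  Let $Z\subseteq W$, and let a new literal
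$w$ be given over $Z$.  Close its cut in $Z$ downward and upward in
$W$.  The result is a cut in $W$ with the same trace on $Z$.  Indeed,
if $m\geq z>w$ and $\neg m\geq z'>w$, with $z,z'$ literals of $Z$,
then $w<z\leq\neg z'<\neg w$, which is impossible; the other side is
dual.  Every comparison between $w$ and $W$ passes through a literal
of $Z$.
\end{ls}

By free addition, any one-point extension of any finite substructure
can be realized by a new point with any desired tag.  Doing this
countably often, we obtain a rich structure $I_0\in L$ for the finite
clause structures.

It has enough twins.  Unrelated points of the same type over $E$ are
twins, by duplication.  Given two points of the same type over $E$,
add a third point of that type freely over $E$.  It is unrelated to
both, since a comparison passing through $E$ would make one of its
literals comparable with itself or with its negation.

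\subsection{Integer Shares}

In this subsection finite structures come with tags, and embeddings
are required to preserve them.  The next lemma says that shares
assigned consistently to the proper subsets of a structure can be
extended to the whole.  The fixed part $Z$ is needed for the
induction.

\begin{la}\label{fill}
Let $E$ be a finite tagged clause structure, let $Z\subseteq E$, and
let $\varphi:Z\to I_0$ be an embedding.  For each $F$ with
$Z\subseteq F\subsetneq E$, let $\mu_F$ be an integer weighting of the
embeddings of $F$ that extend $\varphi$.  Suppose these weightings
agree under restriction.  Then they are the restrictions of one
integer weighting of the embeddings of $E$ that extend $\varphi$.
\end{la}

\begin{pf}
We use induction on $|E-Z|$.  If $E=Z$, the zero weighting will do, so
assume $E\neq Z$.  Call a family \emph{extendible} if it satisfies the
conclusion.  An embedding is \emph{in use} if it has nonzero weight in
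some member of the family, and its value at $f$ is then \emph{used
for} $f$.  We shall modify the family, without affecting
extendibility, until some point of $E-Z$ has only one possible value.

\smallskip\noindent\emph{Step 1: Moves.}
Let $i$ be used for $f\in E-Z$, and let $i'\neq i$ be unrelated to
$i$.  Suppose each embedding in use that sends $f$ to $i$ remains an
embedding when this value is changed to $i'$.  Making the change in
all of them produces a family $(\mu'_F)$; we call this a \emph{move}.
We claim that $(\mu_F-\mu'_F)$ is extendible.  It follows that the
$\mu'_F$ agree under restriction and that the new family is extendible
if and only if the old one is.

Form $E^+$ by adding to $E$ an unrelated duplicate $f'$ of $f$, with
the same tag.  For $Z\cup\{f\}\subseteq F\subsetneq E$, take the part
of $\mu_F$ carried by maps with $f\mapsto i$, and extend each such map
by $f'\mapsto i'$.  The extended maps are embeddings, because all
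relations are binary.  The resulting weightings satisfy the hypothesis
of the lemma for $E^+$ with fixed part $Z\cup\{f,f'\}$.  By induction
they are restrictions of a weighting $\nu^+$ on $E^+$.

Let $\nu$ and $\nu'$ be the restrictions of $\nu^+$ to $E$ and to
$E^+-\{f\}$, the latter set being identified with $E$.  On a set $F$
that omits $f$, they have the same restriction.  On a proper subset
$F\supseteq Z\cup\{f\}$, their restrictions are the part of $\mu_F$
that was moved and the result of moving it.  So $\nu-\nu'$ proves the
claim.

\smallskip\noindent\emph{Step 2: Preparing a common value.}
We shall find $e\in E-Z$ and an unused point $a\in I_0$, and make
moves, so as to achieve the following.
\begin{quote}
$(*)$ The point $a$ is unrelated to all values used for $e$.  For
every embedding $j$ in use, the map that sends $e$ to $a$ and
otherwise agrees with $j$ is an embedding.
\end{quote}

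Choose a literal $\eps$ maximal among the literals of $E-Z$, and let
$e$ be its point.  Let $W\subseteq I_0$ consist of $\varphi(Z)$ and
all used values.  By richness, choose $a\notin W$ with the tag of $e$,
realizing the free addition of $e$ over $\varphi(Z)$.  Let $\alpha$ be
the literal of $a$ corresponding to $\eps$.  We adjoin $a$, and each
point chosen later, to $W$.

If $j$ is in use and $m$ is a literal of its domain, freeness gives
$$
j(m)<\alpha\implies m<\eps,\qquad\quad j(m)>\alpha\implies m>\eps.
$$
For literals of $Z$ the converses also hold.  Hence $a$ is unrelated
to the values used for $e$, and to those used for any point unrelated
to $e$.  By the maximality of $\eps$, we also have:
\begin{quote}
$(**)$ No literal of a value used for a point of $E-Z$ lies above
$\alpha$.
\end{quote}
In view of (\ref{four}), it remains only to arrange that
$j(\ell)<\alpha$ for the literals $\ell<\eps$ of $E-Z$.  These
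literals belong to distinct points other than $e$.  We treat them one
at a time, in an order extending $<$.

Let $\ell$ be the next one, let $f$ be its point, and consider in turn
each value $i$ now used for $f$.  Let $\iota$ be the literal of $i$
corresponding to $\ell$.  Among the literals of $W$, put
$$
P=\{m:m<\iota\text{ and }m<\alpha\},\qquad
Q=\{m:m>\iota\text{ or }m\geq\alpha\}.
$$
This is a cut.  The only point needing comment is that $m>\iota$ and
$\neg m\geq\alpha$ cannot both hold; they would give
$\neg\iota>\alpha$, contrary to $(**)$.  Choose a new point $i'$, with
the tag of $i$, whose literal $\iota'$ corresponding to $\ell$
realizes this cut.  By $(**)$, $i'$ is unrelated to $i$.

We check that $i$ can be moved to $i'$.  Let $j$ be in use with
$j(f)=i$, and let $m$ be a literal of another point in its domain.  If
$m<\ell$, then $m$ belongs to $Z$ or has been treated already, so
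$j(m)<\alpha$.  Thus $j(m)\in P$ if and only if $m<\ell$.  If
$j(m)\geq\alpha$, then by $(**)$ $m$ belongs to $Z$, so $m>\eps>\ell$.
Thus $j(m)\in Q$ if and only if $m>\ell$.  So the move is permitted,
and we make it.  Since $\iota'<\alpha$, no literal of $i'$ lies above
$\alpha$, and $(**)$ persists.  When all $\ell$ have been treated,
$(*)$ holds.

\smallskip\noindent\emph{Step 3: Extending.}
By $(*)$ we can move each value used for $e$ to $a$.  Afterward,
define $\mu_E$ from $\mu_{E-\{e\}}$ by extending every map with
$e\mapsto a$.  These extensions are embeddings, by $(*)$.  If
$e\notin F$, then clearly $\mu_E|F=\mu_F$.  If $e\in F$, then both
sides are concentrated on maps with $e\mapsto a$ and have the same
restriction to $F-\{e\}$, so again they are equal.
\end{pf}

Integer arrays with prescribed marginals play a similar role in the
``crystals'' of Ciardo and \v Zivn\'y \cite{crystals}, which they use
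to defeat affine relaxations of graph coloring.

\subsection{The Separation}

\begin{thm}\label{first}
In $N(I_0)$, OP holds and $\Lin_p$ holds for every prime $p$, but
$K_\sat$ fails.
\end{thm}

\begin{pf}
OP holds by Lemma~\ref{support}.  For each $n$, give $e\in C$ the tag
$e\res n$, and define $\mu^n_E$ by recursion on $|E|$, beginning with
weight 1 on the empty map.  Lemma~\ref{fill}, with $Z=\varnothing$,
provides a weighting on $E$ that extends those on its proper subsets.
To select one, identify $E$ with a natural number by means of the
lexicographic ordering, and take the first suitable weighting in the
well-ordering of $L$.  The result is an exact allocation over
$\mathbb Z$.  Reducing it modulo $p$ and applying
Theorem~\ref{transfer}, we obtain $\Lin_p$.

The clause structure $\C$ is a finitely solvable instance of 2SAT.
Suppose it had a solution $g$ with finite support $Z$.  By density,
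choose $u\in C-Z$ unrelated to all points of $Z$.  By continuity there
is an $n$ such that $g(v)=g(u)$ whenever $v\in C-Z$ is unrelated to
all points of $Z$ and $v\res n=u\res n$.  By density again, there are
two such points $v,w$ with $v<\neg w$, and there are two with
$\neg v<w$.  The first pair cannot both be true and the second pair
cannot both be false.  So $g$ violates a clause.
\end{pf}

It was shown in \cite{lsstz} that $K_\sat$ does not imply $\Lin_2$;
this also follows from Theorem~\ref{class} below.  Since
$\mathrm{AC}_2$ is not provable in ZF, we have the complete picture
for two elements.

\begin{cor}
The principles $K_\sat$ and $\Lin_2$ are incomparable over ZF.  The
only provable implications between compactness principles for
two-element templates are those that follow from diagram
(\ref{diagram}).
\end{cor}

\section{Separating the Primes}\label{primes}

Fix a prime $p$.  We next build a model that has both an asymptotic
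allocation and an exact one, but in which the exact shares require
division by $p$.

\subsection{Triangle Structures}

\begin{df}
A \emph{labeled graph} is a set in which each point has a sort in
$\omega$, and each pair of distinct points of the same sort has a
label $\beta(u,v)=-\beta(v,u)\in\F_p$.  Its \emph{triangle structure}
retains only the sorts and the sums
$$
\delta(u,v,w)=\beta(u,v)+\beta(v,w)+\beta(w,u)
$$
for distinct $u,v,w$ of the same sort.  A \emph{labeling} of a
triangle structure is any $\beta$ that induces it.
\end{df}

For $p=2$, each sort of a triangle structure is a two-graph in the
usual sense.  Two labelings induce the same structure if and only if
their difference has the form $g(u)-g(v)$.  To find $g$, evaluate the
difference against a base point in each sort.  Consequently the
labelings of a finite triangle structure form an affine space over
$\F_p$, and restriction to a substructure is a surjective affine map.

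There are no constraints on labels beyond antisymmetry, so there is a
rich labeled graph $J\in L$.  Let $I_p$ be its triangle structure,
with the same tags.  Then $I_p$ is rich for the finite triangle
structures.  To extend an embedding from $F$ to $E$, pull back the
labels of $J$ to $F$, extend this labeling to $E$, and use the
richness of $J$.

In $I_p$, any two points $a,b$ of the same type over $E$ are twins.
Indeed, $\beta(b,u)-\beta(a,u)$ is constant as $u$ ranges over the
points of $E$ in their sort.  So $\delta(a,b,u)$ is a constant
$\gamma$, which we take to be 0 if there are no such $u$.  Given $H$
as in the definition of twins, extend a labeling of $H$ by setting
$\beta(a,b)=\gamma$ and giving $b$ the labels of $a$ toward all other
points.  This is the required structure.  As every type is realized
infinitely often, $I_p$ has enough twins.

\subsection{Two Allocations}

\begin{la}\label{exact}
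For every prime $q\neq p$, there is an exact allocation for $I_p$ over
$\F_q$.
\end{la}

\begin{pf}
Lemma~\ref{fill} holds for labeled graphs and $J$ in place of clause
structures and $I_0$.  Interpret ``unrelated'' as having label 0 or
different sorts.  Steps 1 and 3 are unchanged.  In Step 2, take any
$e\in E-Z$, and choose $a$ with the tag of $e$ and its type over
$\varphi(Z)$, unrelated to all other used values.  For each
$f\in E-Z$ other than $e$, move each value $i$ used for $f$ to a new
point $i'$ of the same sort and tag.  Choose $i'$ unrelated to $i$,
related to $a$ as $f$ is to $e$, and related to all other used values
as $i$ is.  This achieves $(*)$.

The recursion in the proof of Theorem~\ref{first} now gives integer
weightings $\mu^n_{E,\beta}$, for finite $E\subseteq C$ and labelings
$\beta$ of $E$.  They are concentrated on the $n$-copies that embed
$(E,\beta)$ in $J$, have total weight 1, and satisfy
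$\mu^n_{E,\beta}|F=\mu^n_{F,\beta\res F}$.  Let $\mu^n_E$ be their
average over all labelings $\beta$ of $E$.  The number of labelings is
a power of $p$, so the average makes sense in $\F_q$.  All labelings
of $F$ have equally many extensions to $E$, so the averages agree
under restriction.
\end{pf}

The second allocation divides responsibility equally among the copies
in a random finite structure.  Such use of random structures is
familiar from work on amenable automorphism groups, for example
\cite{akl}.

\begin{la}\label{asymp}
There is an asymptotic allocation for $I_p$.
\end{la}

\begin{pf}
Fix $n\geq2$.  Take $m$ points for each combination of a sort below
$n$ and a tag of length $n$, and choose the labels independently and
uniformly, subject to antisymmetry.

Consider a triangle structure $E$ with at most $n$ points, with sorts
and tags of the kinds just described.  Let $e\in E$, and let $s$ be
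the number of other points in its sort.  Condition on the event that a
particular injection of $E-\{e\}$ is a tag-preserving embedding, and
on the labels within its range.  Between $m-n$ and $m$ unused points
have the sort and tag of $e$.  Such a point extends the embedding just
when its $s$ labels toward the range equal a prescribed vector, up to
a common additive constant.  These events are independent, with
probability $\rho=p^{1-s}$ if $s>0$ and $\rho=1$ if $s=0$.

By Chernoff's bound, the number of extensions lies between
$(1-1/n)\rho m$ and $(1+1/n)\rho m$, except with probability
exponentially small in $m$.  With $n$ fixed, there are only finitely
many types of $(E,e)$ and $O(m^n)$ injections.  So for large $m$ some
labeled graph satisfies all these estimates.  Let $J_n$ be the first
finite subset of $J$, in the well-ordering of $L$, that is such a
graph.

For $E\subseteq C$ of size at most $n$ with sorts below $n$, let
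$\mu^n_E$ be uniform on the $n$-copies of $E$ in $J_n$.  The estimates
show that such copies exist.  In all other cases let $\mu^n_E=0$.  For
fixed $E$, the estimates give
$\|\mu^n_E|(E-\{e\})-\mu^n_{E-\{e\}}\|_1=O(1/n)$.  Removing points one
at a time completes the proof.
\end{pf}

\begin{thm}\label{second}
In $N(I_p)$, OP and HB hold, and $\Lin_q$ holds for every prime
$q\neq p$, but $\Lin_p$ fails.
\end{thm}

\begin{pf}
The positive assertions follow from Lemmas~\ref{support}, \ref{exact},
and~\ref{asymp} and Theorem~\ref{transfer}.

The requirements for a labeling of $\C$ form a finitely solvable
linear system over $\F_p$.  Suppose it had a solution $\beta$ with
finite support $Z$.  Choose distinct $u,v,w$ in a sort that does not
meet $Z$.  All pairs of distinct points of that sort are alike over
$Z$.  So by continuity the three labels between $u$, $v$, and $w$ are
unchanged if we replace these points by any distinct $u',v',w'$ of the
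same sort that agree with them in sufficiently many digits.  By
density we can do this with
$\delta(u',v',w')\neq\delta(u,v,w)$.  Then $\beta$ gives the wrong sum
on one of the two triangles.
\end{pf}

\section{Arbitrary Templates}\label{general}

\subsection{Known Algebra}

We need Zhuk's structure theorem for finite algebras
\cite{zhuk,strong}, in a form that can also be found in \cite{five}.
An algebra is \emph{idempotent} if all singletons are subuniverses.  A
subuniverse of a product is \emph{subdirect} if it projects onto every
factor.  For a ternary term operation $t$, a nonempty subuniverse is
\emph{$t$-absorbing} if it contains $t(u_1,u_2,u_3)$ whenever it
contains at least two of the arguments.

\begin{prop}[\cite{zhuk,strong,five}]\label{three}
Let $B$ be a finite idempotent algebra with at least two elements and
a cyclic term operation.  Then at least one of the following holds.
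\begin{enumerate}
\item $B$ has a proper $t$-absorbing subuniverse for some ternary term
operation $t$.
\item $B$ has a quotient $Q$, with $|Q|\geq2$, such that a subdirect
subuniverse of a finite power of $Q$ is the whole power unless its
projection to some two coordinates is the graph of a bijection.
\item $B$ has a quotient $Q$, with $|Q|\geq2$, that can be made into a
vector space over some $\F_p$ so that $x-y+z$ is a term operation and
commutes with all operations of $Q$.
\end{enumerate}
\end{prop}

Case (1) combines Zhuk's binary absorbing and central cases.  Cases
(2) and (3) are his polynomially complete and affine cases.

\subsection{Shrinking All Domains at Once}

For a finite instance, one can use Proposition~\ref{three} to restrict
the variables one after another.  Without a well-ordering we must
restrict them simultaneously.  In the absorbing case we do so by
choosing the largest event in a suitable linear ordering.  This
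generalizes the familiar way of solving 2SAT from a linear extension
of its implication ordering; compare \cite{schrijver}.

\begin{thm}\label{positive}
Let $\D$ be a Taylor template.  Then $\mathrm{ZF+OP+HB}$ proves that
$K_\D$ is equivalent to the conjunction of the $\Lin_p$ for
$p\in\Pi(\D)$.
\end{thm}

\begin{pf}
One direction is Proposition~\ref{known}(1).  For the other, we may
assume by Proposition~\ref{known}(2) that the polymorphism algebra $A$
of $\D$ is idempotent.  Let $X$ be a finitely solvable instance.

By a \emph{system} we now mean a family of nonempty subuniverses
$R_F\subseteq A^F$, for finite $F\subseteq X$, such that $R_{F'}$
projects onto $R_F$ whenever $F\subseteq F'$.  A family that satisfies
this with ``into'' in place of ``onto'' includes a system.  To obtain
it, replace $R_F$ by the intersection of the projections of all the
$R_{F'}$; these form a downward directed family of nonempty finite
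sets.  In particular, the solutions of the finite substructures of $X$
include a system.  Write $R_x$ for $R_{\{x\}}$, viewed as a subset of
$A$.  If we can shrink the system until all $R_x$ are singletons, then
we have a solution of $X$.

List the subuniverses $B$ of $A$ that have at least two elements, the
larger ones first.  For each $B$ in turn, we shrink the system so that
no $R_x$ equals $B$.  Later steps cannot undo this, and there are only
finitely many steps.  So fix the current $B$, and let
$Y=\{x:R_x=B\}$.  It suffices to find proper subuniverses $B_x$ of
$B$, for $x\in Y$, such that
\begin{equation}\label{meet}
R_F\cap\prod_{x\in F}B_x\neq\varnothing
\quad\text{for all finite }F\subseteq Y.
\end{equation}
For we can then discard all tuples that take a value outside $B_x$ at
some $x\in Y$ and pass again to a system.  We consider the three cases
of Proposition~\ref{three}.

\smallskip\noindent\emph{Case 1.}
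The direct limit of the power sets of the $R_F$ is a nontrivial
Boolean algebra, whose elements we call \emph{events}.  By HB it has a
probability measure.  Equivalently, there are probability
distributions on the $R_F$ that agree under projection.

We first arrange that the measure is strictly positive.  Enumerate the
term operations of $A$ as $t_1,t_2,\dots$.  Define a new distribution
on $R_F$ by choosing $k$ with probability $2^{-k}$ and applying $t_k$
to independent samples from the old one.  The new distributions still
agree under projection.  The tuples of positive probability now form a
subuniverse, namely the one generated by those that had positive
probability before.  These subuniverses form a system.  Replace $R$ by
this system, and redefine $Y$ and the events accordingly.

Every nonempty event now has positive measure.  Order the events by
measure, breaking ties by OP.  The resulting linear ordering $\preceq$
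extends inclusion.  For $x\in Y$, let $B_x$ be the proper
$t$-absorbing subuniverse of $B$ for which the event $[x\in B_x]$ is
largest.

Any two of these events intersect.  Suppose, to the contrary, that
$[x\in B_x]$ and $[y\in B_y]$ are disjoint, and put
$$
B'=\{u(y):u\in R_{\{x,y\}},\ u(x)\in B_x\}.
$$
Since $R_{\{x,y\}}$ is subdirect in $B^2$, the set $B'$ is a
$t$-absorbing subuniverse.  It is proper because it misses $B_y$.
Therefore
$$
[x\in B_x]\preceq[y\in B']\preceq[y\in B_y].
$$
The reverse inequality holds by symmetry.  So the two events are
equal, although they are nonempty and disjoint, a contradiction.

This proves (\ref{meet}) for $|F|\leq2$.  For larger $F$, take three
distinct points $x_1,x_2,x_3\in F$.  By induction there are
$u_1,u_2,u_3\in R_F$ such that $u_k(x)\in B_x$ for all $x\neq x_k$.
Then $t(u_1,u_2,u_3)$ witnesses (\ref{meet}).

\smallskip
In the other two cases, let $\pi:B\to Q$ be the quotient map.  For
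finite $F\subseteq Y$, let $S_F\subseteq Q^F$ be the image of $R_F$.
It suffices to find $g:Y\to Q$ with $g\res F\in S_F$ for all such $F$,
because then $B_x=\pi^{-1}(g(x))$ satisfies (\ref{meet}).

\smallskip\noindent\emph{Case 2.}
Call $x,y\in Y$ equivalent if $x=y$ or $S_{\{x,y\}}$ is the graph of a
bijection.  Considering the sets $S_{\{x,y,z\}}$, we see that this is
an equivalence relation and that the bijections compose correctly.  So
on each equivalence class exactly $|Q|$ functions respect all the
bijections.  Use OP to choose one for each class, and let $g$ be their
union.  Given $F$, let $F_0\subseteq F$ contain one point from each
class that meets $F$.  Then $S_{F_0}=Q^{F_0}$.  So $g\res F_0$ extends
to a member of $S_F$, and the bijections force this member to be
$g\res F$.

\smallskip\noindent\emph{Case 3.}
Fix a nonzero $v\in Q$.  The relations $x+y=z$ and $x=v$ are
subuniverses of powers of $Q$, since $Q$ is idempotent and its
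operations commute with $x-y+z$.  With these two relations, $Q$ is
homomorphically equivalent to $\mathcal F_p$.  So $p\in\Pi(\D)$ by
Proposition~\ref{known}(3), and we may use $\Lin_p$.  Each $S_F$ is
closed under $x-y+z$ and is therefore an affine subspace of $Q^F$.
Fix a basis of $Q$, and consider all linear equations, in the
coordinates of the $g(x)$, that hold throughout some $S_F$.  They are
finitely solvable, and a solution is the required $g$.
\end{pf}

\begin{rmk}
The template 2SAT has bounded width, so OP and HB together imply
$K_\sat$.  Hence HB fails in $N(I_0)$, and by Theorem~\ref{transfer}
there is no asymptotic allocation for $I_0$.  The negative weights in
Section~\ref{clauses} were therefore unavoidable.
\end{rmk}

\subsection{The Classification}

\begin{thm}\label{class}
For any templates $\D$ and $\E$, the theory $\mathrm{ZF+OP+HB}$ proves
$K_\E\to K_\D$ if and only if $\Pi(\D)\subseteq\Pi(\E)$.
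\end{thm}

\begin{pf}
Suppose the inclusion holds.  If $\E$ is not Taylor, then it
constructs $\D$, and Proposition~\ref{known}(1) applies.  If $\E$ is
Taylor, then $\Pi(\D)$ is finite, so $\D$ is Taylor too, and
Theorem~\ref{positive} gives the implication.

Conversely, suppose $p\in\Pi(\D)-\Pi(\E)$.  Then $\E$ is Taylor, and
$K_\E$ holds in $N(I_p)$ by Theorems~\ref{second} and~\ref{positive}.
But $K_\D$ implies $\Lin_p$ and so fails there.
\end{pf}

Taking one of the two templates to be a one-element structure or
$\mathcal F_p$, and using Proposition~\ref{known}(1), we obtain the
following.

\begin{cor}\label{last}
Let $\D$ be any template.
\begin{enumerate}
\item $\mathrm{ZF+OP+HB}$ proves $K_\D$ if and only if $\D$ has
bounded width, that is, if and only if solvability of its finite
instances is definable in fixpoint logic with counting.
\item $\mathrm{ZF}$ proves $K_\D\to\Lin_p$ if and only if $\D$
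constructs $\mathcal F_p$.
\end{enumerate}
\end{cor}

\section{Open Problems}

Over ZF alone, the classification is now complete for two-element
templates, but not for larger ones.  Theorem~\ref{first} shows that HB
cannot be dropped from Theorem~\ref{class}, so a general answer will
need invariants besides $\Pi(\D)$.  We do not know the answers to the
following more specific questions.
\begin{ls}
\item If ZF proves $K_\D\to K_\sat$, must $\D$ construct 2SAT?  This
would be the analog of Corollary~\ref{last}(2).
\item Can HB be replaced by $K_\sat$ in Theorem~\ref{positive}?
\item Do the separations in Theorems~\ref{first} and~\ref{second}
persist in the presence of the axiom of dependent choice?
\end{ls}

\begin{thebibliography}{99}

\bibitem{akl} O. Angel, A. Kechris, and R. Lyons, Random orderings and
unique ergodicity of automorphism groups, \emph{J. Eur. Math. Soc.} 16
(2014).

\bibitem{abd} A. Atserias, A. Bulatov, and A. Dawar, Affine systems of
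equations and counting infinitary logic, \emph{Theoret. Comput. Sci.}
410 (2009).

\bibitem{five} L. Barto, Z. Brady, A. Bulatov, M. Kozik, and D. Zhuk,
Unifying the three algebraic approaches to the CSP via minimal Taylor
algebras, \emph{TheoretiCS} 3 (2024).

\bibitem{cyclic} L. Barto and M. Kozik, Absorbing subalgebras, cyclic
terms, and the constraint satisfaction problem, \emph{Log. Methods
Comput. Sci.} 8 (2012).

\bibitem{width} L. Barto and M. Kozik, Constraint satisfaction
problems solvable by local consistency methods, \emph{J. ACM} 61
(2014).

\bibitem{bop} L. Barto, J. Opr\v sal, and M. Pinsker, The wonderland
of reflections, \emph{Israel J. Math.} 223 (2018).

\bibitem{bgs} A. Blass, Y. Gurevich, and S. Shelah, On polynomial time
computation over unordered structures, \emph{J. Symbolic Logic} 67
(2002).

\bibitem{crystals} L. Ciardo and S. \v Zivn\'y, Approximate graph
colouring and crystals, \emph{Proc. SODA} (2023).

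\bibitem{hl} J. D. Halpern and A. L\'evy, The Boolean prime ideal
theorem does not imply the axiom of choice, \emph{Proc. Sympos. Pure
Math.} 13, Part I (1971).

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer
(2003).

\bibitem{ktv} T. K\'atay, L. M. T\'oth, and Z. Vidny\'anszky, The CSP
dichotomy, the axiom of choice, and cyclic polymorphisms,
arXiv:2310.00514.

\bibitem{lauchli} H. L\"auchli, Coloring infinite graphs and the
Boolean prime ideal theorem, \emph{Israel J. Math.} 9 (1971).

\bibitem{lsstz} A. Li, I. Shah, M. Snodgrass, R. Thornton, and
R. Zhou, Compactness principles for CSPs and the axiom of choice,
arXiv:2609.33873.

\bibitem{lux} W. A. J. Luxemburg, Reduced powers of the real number
system and equivalents of the Hahn--Banach extension theorem, in
\emph{Applications of Model Theory to Algebra, Analysis, and
Probability}, Holt, Rinehart and Winston (1969).

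\bibitem{mathias} A. R. D. Mathias, The order extension principle,
\emph{Proc. Sympos. Pure Math.} 13, Part II (1974).

\bibitem{rtw} D. Rorabaugh, C. Tardif, and D. Wehlau, Logical
compactness and constraint satisfaction problems, \emph{Log. Methods
Comput. Sci.} 13 (2017).

\bibitem{schrijver} A. Schrijver, The dependence of some logical
axioms on disjoint transversals and linked systems, \emph{Colloq.
Math.} 39 (1978).

\bibitem{zhuk} D. Zhuk, A proof of the CSP dichotomy conjecture,
\emph{J. ACM} 67 (2020).

\bibitem{strong} D. Zhuk, Strong subalgebras and the constraint
satisfaction problem, \emph{J. Mult.-Valued Logic Soft Comput.} 36
(2021).

\end{thebibliography}

\end{document}
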